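\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem*{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{ex}{Example}
\numberwithin{equation}{section}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\bc}{\mathbf C}
\newcommand{\bz}{\mathbf Z}
\newcommand{\Sg}{\mathbf S_\Psi^{\lie g}}
\newcommand{\Tg}{\mathbf T_\Psi^{\lie g}}
\newcommand{\Rel}{\mathfrak R}
\newcommand{\ep}{\epsilon}
\newcommand{\tensor}{\otimes}
\newcommand{\Alt}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Relations in Koszul algebras of invariants]
{Relations in Koszul algebras of $\lie g$-invariants via Jucys--Murphy operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
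Let $\lie g$ be a simple Lie algebra of type $A$ or $C$ and let $\Sg$ be the
Koszul algebra attached by Chari and Greenstein to an extremal set $\Psi$ of
positive roots. We give a short proof of Greenstein's theorem on the dimension
and the genericity of its spaces of quadratic relations. After restriction to a
Levi subalgebra the problem concerns two or four boxes added to a Young diagram.
In type $C$, whenever these boxes form a horizontal strip, all relations come
from one rational function, and genericity is decided by its zeros and poles.
\end{abstract}

\maketitle

\section*{Introduction}

Graded modules over the truncated current algebra $\lie g\ltimes\lie g$ are
governed by algebras of $\lie g$-invariants. In~\cite{CG}, Chari and Greenstein
attached such an algebra $\Sg$ to every extremal set $\Psi$ of positive roots and
proved that it is Koszul. In~\cite{G}, Greenstein presented $\Sg$ by a quiver
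with relations for $\lie g$ of types $A$ and~$C$. His main theorem gives the
number of quadratic relations between two vertices and says when they are in
general position with respect to the basis of paths. The proof, which is the only
one we know of, constructs highest weight vectors in $\lie g\tensor V(\lambda)$
from recursively defined elements of $U(\lie b)$ and monomial bases, and then
evaluates the paths of length two one at a time.

Our purpose is to prove this theorem without computing any highest weight vector
or evaluating any path. The relations form the $(-1)$-eigenspace of the flip of
$\lie g\tensor\lie g$ acting on a multiplicity space. This space does not change
if $\lie g$ is replaced by the Levi factor of a parabolic subalgebra with abelian
nilradical, and the flip then becomes a permutation of copies of a vector
representation. In type~$A$ it is the tensor product of two involutions on spaces
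of dimension at most two. In type~$C$, apart from a degenerate case with at most
two paths, the relations are
$$
\sum_\beta \bigl(1-2f_\beta(u)+f_\eta(u)\bigr)\,p_\beta=0,\qquad
f_\gamma(u)=\prod_i\Bigl(1-\frac{\gamma_i}{u-\lambda_i+i-1}\Bigr).
$$
Here $u$ is a parameter and $p_\beta$ is a non-zero multiple of the path
$\lambda\leftarrow\lambda+\beta\leftarrow\lambda+\eta$. Besides basic highest
weight theory we use only Pieri's rule and the multiplicity formula
of~\cite{PRV}. No result of~\cite{CG} or~\cite{G} is assumed.

The tools are not new. Quiver relations were obtained from Pieri maps by
Ottaviani and Rubei~\cite[\S8]{OR}, for homogeneous bundles on Grassmannians, and
by Buchweitz, Leuschke and Van den Bergh~\cite[\S7]{BLV}, for determinantal
varieties. Our computation in type~$A$ is of the same kind as theirs. The
operators of Section~\ref{GL} are those of the degenerate affine Hecke
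algebra~\cite{AS}, used in the manner of~\cite{OV}. Lemma~\ref{GL2} is a form of
the non-vanishing of iterated Pieri maps, which goes back to Olver
(cf.~\cite{SW}), and identities like that of Lemma~\ref{GL3} are familiar from
the theory of the Drinfeld functor (cf.~\cite{Ar,KN}). Both lemmas are proved
below. What we add is their application to $\Sg$, the formula above, and the
resulting proof of genericity.

Section~\ref{MR} contains the definitions and the theorem. It also records a
small correction to the last formula of the statement in~\cite{G}.
Section~\ref{RELS} gives the reduction to a Levi subalgebra and Section~\ref{GL}
the two lemmas on $\lie{gl}_n$. Types $A$ and $C$ are treated in
Sections~\ref{A} and~\ref{C}.

\section{Main results}\label{MR}

We work over $\bc$, and all modules are finite dimensional and semisimple. Lemmas
and propositions are referred to by the number of their subsection.

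\subsection{}\label{MR1}
Let $\lie g$ be a simple Lie algebra with Cartan subalgebra $\lie h$, roots $R$,
positive roots $R^+$, simple roots $\alpha_i$, simple root vectors $e_i$ and
simple coroots $h_i$. Let $P^+$ be the set of dominant integral weights and
$V(\lambda)$ the simple module of highest weight $\lambda\in P^+$.

A set of roots is {\em extremal} if it consists of all roots on which
$(\xi,\cdot)$ attains its maximum on~$R$, for some weight $\xi$. Fix an extremal
set $\Psi\subset R^+$. Then $\xi\ne0$, so the maximum is positive, and after
rescaling $\xi$ we have
\begin{equation}\label{ext}
(\xi,\alpha)\le1\quad\text{for all }\alpha\in R\cup\{0\},\qquad
(\xi,\alpha)=1\iff\alpha\in\Psi.
\end{equation}
Write $\lambda\le_\Psi\nu$ if $\nu-\lambda$ is a sum of elements of $\Psi$. The
number of terms in such a sum is $d(\lambda,\nu)=(\xi,\nu-\lambda)$. Set
$$
\Sg=\bigoplus_{\lambda,\nu\in P^+,\ \lambda\le_\Psi\nu}
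\bigl(V(\lambda)^*\tensor S^{d(\lambda,\nu)}(\lie g)\tensor V(\nu)\bigr)^{\lie g},
$$
with the product
$(f\tensor a\tensor v)(f'\tensor a'\tensor v')=f'(v)\,f\tensor aa'\tensor v'$.
Replacing symmetric powers by tensor powers defines an algebra $\Tg$, together
with a homomorphism $\Tg\to\Sg$.

\subsection{}\label{MR2}
Let $\Delta_\Psi$ be the quiver with vertex set $P^+$ which has one arrow
$\lambda\leftarrow\lambda+\beta$ whenever $\beta\in\Psi$ and
$\lambda(h_i)\ge\max\{k:\beta+k\alpha_i\in R\}$ for all $i$. We will see
in~\ref{R2} that $\Tg$ is the path algebra $\bc\Delta_\Psi$, each arrow being
determined up to a scalar.

Let $\eta\in\Psi+\Psi$ and $\lambda\in P^+$. Let $m_\eta$ be the number of
ordered pairs of elements of $\Psi$ with sum~$\eta$. Let $t_{\lambda,\eta}$ be
the number of paths from $\lambda+\eta$ to $\lambda$, which is zero if
$\lambda+\eta\notin P^+$. The linear combinations of these paths which vanish in
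$\Sg$ form a space $\Rel_\Psi(\lambda,\lambda+\eta)$. Clearly
$t_{\lambda,\eta}\le m_\eta$, and $\Psi$ is called {\em regular} if always
$t_{\lambda,\eta}\in\{0,m_\eta\}$.

A $k$-dimensional subspace of the span of $t$ paths is {\em generic} if it meets
the span of any $s$ of them in dimension $\max(0,s+k-t)$. Equivalently, a
$k\times t$ matrix whose rows span the subspace has no vanishing $k\times k$
minor. This property is unaffected by rescaling the paths. For $t=1$ we
follow~\cite{G} and regard the zero subspace as non-generic, although nothing
below depends on this convention. Let $\mathcal N_\eta$ be the set of
$\lambda\in P^+$ such that $t_{\lambda,\eta}>0$ and
$\Rel_\Psi(\lambda,\lambda+\eta)$ is not generic.

\subsection{}\label{MR3}
We prove \cite[Theorem~2]{G} in the following form.

\begin{thm}
Let $\lie g$ be of type $A$ or $C$, let $\Psi\subset R^+$ be extremal and let
$\eta\in\Psi+\Psi$.
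\begin{enumerate}[{\rm(i)}]
\item The map $\bc\Delta_\Psi\to\Sg$ is onto, and its kernel is generated by the
spaces $\Rel_\Psi(\lambda,\lambda+\eta')$, $\lambda\in P^+$,
$\eta'\in\Psi+\Psi$.
\item If $m_\eta=1$, then $\Rel_\Psi(\lambda,\lambda+\eta)=0$ for every
$\lambda\in P^+$.
\item If $t_{\lambda,\eta}>1$, then $\Rel_\Psi(\lambda,\lambda+\eta)$ has
dimension $\lfloor t_{\lambda,\eta}/2\rfloor$.
\item Let $m_\eta>1$. The set $\mathcal N_\eta$ lies in a finite union of affine
hyperplanes of $\lie h^*$ and contains no $\lambda$ with
$t_{\lambda,\eta}\in\{2,3\}$. If $m_\eta\ge4$, there is a polynomial $H_\eta$ of
degree one on $\lie h^*$ such that a weight $\lambda$ with
$t_{\lambda,\eta}\ge4$ lies in $\mathcal N_\eta$ if and only if
$H_\eta(\lambda)=0$. In particular, if $\Psi$ is regular, then either
$\mathcal N_\eta=\emptyset$ or
\begin{equation}\label{hyp}
\mathcal N_\eta=\{\lambda\in P^+:\ t_{\lambda,\eta}>0,\ H_\eta(\lambda)=0\}.
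\end{equation}
\end{enumerate}
\end{thm}

Part~(i) is Proposition~\ref{R2}, and (ii) follows from Lemma~\ref{R3}.
Part~(iii) and the assertions of~(iv) about $t_{\lambda,\eta}\in\{2,3\}$ and
$t_{\lambda,\eta}\ge4$ are proved in Proposition~\ref{A2} for type~$A$ and in
Propositions~\ref{C2}, \ref{C3} and~\ref{C4} for type~$C$. The rest of~(iv)
follows from them. Indeed, a weight $\lambda\in\mathcal N_\eta$ then either is a
zero of $H_\eta$ or has $t_{\lambda,\eta}=1<m_\eta$, and in the latter case
$\lambda(h_i)\in\{0,1,2,3\}$ for some $i$ by Lemma~\ref{R3}. If $\Psi$ is
regular, we get $\mathcal N_\eta=\emptyset$ for $m_\eta\in\{2,3\}$
and~\eqref{hyp} for $m_\eta\ge4$.

\begin{rem}
In~\cite{G} the condition $t_{\lambda,\eta}>0$ is part of the definition of
$\mathcal N_\eta$, but it is not repeated on the right-hand side of~\eqref{hyp}.
It has to be understood there, since otherwise the equality is false
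(see~\ref{A3}). That paper also lists the coefficients of the relations for a
particular scaling of the arrows. The theorem does not depend on such a choice,
and we will rescale the paths separately for each pair $(\lambda,\eta)$.
\end{rem}

\section{Relations and multiplicity spaces}\label{RELS}

\subsection{}\label{R1}
For a $\lie g$-module $U$ and $\lambda,\nu\in P^+$ put
$$
M(\lambda,\nu;U)=\Hom_{\lie g}(V(\nu),V(\lambda)\tensor U).
$$
This is an exact functor of $U$. Decomposing $V(\lambda)\tensor U$ into simple
modules, we see that the product $xy=(x\tensor1)\circ y$ gives an isomorphism
\begin{equation}\label{dec}
\bigoplus_\mu M(\lambda,\mu;U)\tensor M(\mu,\nu;U')
\xrightarrow{\ \sim\ }M(\lambda,\nu;U\tensor U').
\end{equation}
The same holds for a reductive Lie algebra. By~\cite[Theorem~2.1]{PRV},
\begin{equation}\label{prv}
\dim M(\lambda,\nu;U)=
\dim\{x\in U_{\nu-\lambda}:\ e_i^{\lambda(h_i)+1}x=0\text{ for all }i\}.
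\end{equation}

Twisting by the Chevalley involution preserves invariants and turns every module
into its dual. Choose an isomorphism from the twist of $\lie g$ to $\lie g$ and
from the twist of each $V(\lambda)$ to $V(\lambda)^*$, and use the contragredient
isomorphism for $V(\lambda)^*$. This identifies
$(V(\lambda)^*\tensor\lie g^{\tensor d}\tensor V(\nu))^{\lie g}$ with
$M(\lambda,\nu;\lie g^{\tensor d})$, compatibly with products and with
permutations of the factors $\lie g$. We use this identification from now on.

\subsection{}\label{R2}
The next statement holds in all types and is known from~\cite{CG,G}.

\begin{prop}
We have $\Tg\cong\bc\Delta_\Psi$. The map $\Tg\to\Sg$ is onto, and its kernel is
generated by the spaces
$\Rel_\Psi(\lambda,\lambda+\eta)=M(\lambda,\lambda+\eta;\Alt^2\lie g)$, where
$\eta\in\Psi+\Psi$ and $\lambda,\lambda+\eta\in P^+$.
\end{prop}

\begin{proof}
Let $\lambda\le_\Psi\nu$ and $d=d(\lambda,\nu)$. By~\eqref{dec},
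$M(\lambda,\nu;\lie g^{\tensor d})$ is the direct sum of the spaces
$\bigotimes_{k=1}^dM(\mu_{k-1},\mu_k;\lie g)$ over all sequences
$\lambda=\mu_0,\dots,\mu_d=\nu$ in $P^+$. In a non-zero summand each
$\mu_k-\mu_{k-1}$ is a weight of $\lie g$. The values of $(\xi,\cdot)$ on these
$d$ weights add up to $d$, so all of them lie in $\Psi$ by~\eqref{ext}. For
$\beta\in\Psi$, \eqref{prv} shows that $M(\mu,\mu+\beta;\lie g)$ is a line if
$\mu\leftarrow\mu+\beta$ is an arrow and is zero otherwise. This proves the first
assertion.

The kernel of the surjection $\lie g^{\tensor d}\to S^d(\lie g)$ is the sum of
the submodules
$\lie g^{\tensor k}\tensor\Alt^2\lie g\tensor\lie g^{\tensor(d-k-2)}$. The
remaining assertions follow from the exactness of $M(\lambda,\nu;-)$
and~\eqref{dec}.
\end{proof}

\subsection{}\label{R3}
From now on $\lie g$ is of type $A$ or $C$, and $\eta\in\Psi+\Psi$. When
$\lambda$ and $\nu=\lambda+\eta$ are dominant we abbreviate
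$$
M=M(\lambda,\nu;\lie g\tensor\lie g),\qquad t=t_{\lambda,\eta}=\dim M,\qquad
\Rel=\Rel_\Psi(\lambda,\nu).
$$
The flip of $\lie g\tensor\lie g$ induces an involution $\sigma$ of $M$, and
$\Rel$ is its $(-1)$-eigenspace.

\begin{lem}
If $t_{\lambda,\eta}=m_\eta$, then $\dim\Rel=\lfloor m_\eta/2\rfloor$. The
equality $t_{\lambda,\eta}=m_\eta$ holds whenever $\lambda(h_i)\ge4$ for all $i$.
\end{lem}

\begin{proof}
By~\eqref{ext}, $(\lie g\tensor\lie g)_\eta$ is the sum of the $m_\eta$ lines
$\lie g_\beta\tensor\lie g_{\beta'}$ with $\beta,\beta'\in\Psi$,
$\beta+\beta'=\eta$. At most one of them has $\beta=\beta'$, so
$\dim(\Alt^2\lie g)_\eta=\lfloor m_\eta/2\rfloor$. By~\eqref{prv},
$\dim M(\lambda,\nu;U)\le\dim U_\eta$ for $U=S^2(\lie g)$ and for
$U=\Alt^2\lie g$. The sum of these two inequalities is $t\le m_\eta$, so both are
equalities if $t=m_\eta$.

In types $A$ and $C$ we have $(\operatorname{ad}e_i)^3=0$. Hence $e_i^5$ kills
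$\lie g\tensor\lie g$ and $\eta(h_i)\ge-4$. If $\lambda(h_i)\ge4$ for all $i$,
then $\nu$ is dominant and \eqref{prv} gives $t=m_\eta$.
\end{proof}

\subsection{}\label{R4}
Suppose that $\lie g=\lie g_{-1}\oplus\lie g_0\oplus\lie g_1$ is the eigenspace
decomposition for some $z\in\lie h$, and that the set of roots of $\lie g_1$
contains $\Psi$ and is contained in $R^+$. The top eigenspace of $z$ in
$V(\lambda)$ is the simple $\lie g_0$-module $L(\lambda)$ of highest
weight~$\lambda$. Write
$M_0(\lambda,\nu;U)=\Hom_{\lie g_0}(L(\nu),L(\lambda)\tensor U)$.

\begin{lem}
Restriction to $L(\nu)$ is an isomorphism
$$
M\xrightarrow{\ \sim\ }M_0(\lambda,\nu;\lie g_1\tensor\lie g_1)
=\bigoplus_\mu M_0(\lambda,\mu;\lie g_1)\tensor M_0(\mu,\nu;\lie g_1)
$$
which commutes with the flip. The non-zero summands on the right are the lines
spanned by the paths $\lambda\leftarrow\mu\leftarrow\nu$.
\end{lem}

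\begin{proof}
The top eigenspace of $z$ in $V(\lambda)\tensor\lie g\tensor\lie g$ is
$L(\lambda)\tensor\lie g_1\tensor\lie g_1$. It is killed by $\lie g_1$, and it
contains all vectors of weight $\nu$ because $\nu(z)=\lambda(z)+2$. Hence
$\lie g$ and $\lie g_0$ have the same highest weight vectors of weight $\nu$,
which gives the isomorphism. Each arrow also maps the top eigenspace to the top
eigenspace, so the path through $\mu$ lands in the summand indexed by~$\mu$.
Since the paths form a basis of $M$, the last assertion follows.
\end{proof}

\section{Symmetric vectors for \texorpdfstring{$\lie{gl}_n$}{gl(n)}}\label{GL}

\subsection{}\label{GL1}
In this section $L(\lambda)$ and $M_0$ refer to $\lie{gl}(E)$, $E=\bc^n$, and
$\lambda\subset\nu$ are partitions with at most $n$ rows such that $\nu/\lambda$
has $d$ boxes. The {\em content} of the box in row $i$ and column $j$ is $j-i$. A
skew diagram is a {\em horizontal strip} if no two of its boxes lie in one
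column. For $\nu/\lambda$ this means that $\nu_{i+1}\le\lambda_i$ for all $i$.
Therefore
\begin{equation}\label{gap}
\text{in a horizontal strip, contents of boxes in different rows differ by at
least $2$.}
\end{equation}
Pieri's rule~\cite[\S6.1]{FH} states that $M_0(\lambda,\nu;S^dE)$ is a line if
$\nu/\lambda$ is a horizontal strip, and that $L(\lambda)\tensor S^dE$ has no
other constituents.

Let $N=M_0(\lambda,\nu;E^{\tensor d})$. The symmetric group $\mathfrak S_d$ acts
on $N$, with invariants $M_0(\lambda,\nu;S^dE)$. By~\eqref{dec} and Pieri's rule,
$N$ is a direct sum of lines $N_T$ indexed by the standard tableaux $T$ of shape
$\nu/\lambda$.

Number the factors of $L(\lambda)\tensor E^{\tensor d}$ from $0$ to $d$. Let
$E_{ij}$ be the matrix units and set
$$
\Omega_k=\sum_{i,j}E_{ij}^{(0)}E_{ji}^{(k)},\qquad
X_k=\Omega_k+\sum_{1\le j<k}(j\,k),\qquad 1\le k\le d.
$$
These operators commute with $\lie{gl}(E)$, so they act on $N$, and
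$\pi\Omega_k\pi^{-1}=\Omega_{\pi(k)}$ for $\pi\in\mathfrak S_d$. If $C_k$ denotes
the Casimir element $\sum E_{ij}E_{ji}$ acting on the product of the factors
$0,\dots,k$, then $2X_k=C_k-C_{k-1}-n$. The Casimir element acts on $L(\mu)$ by
$\sum_i\mu_i(\mu_i+n+1-2i)$. It follows that {\em $X_k$ acts on $N_T$ by the
content of the box of $T$ containing~$k$}.

\subsection{}\label{GL2}
For the rest of the section, let $\nu/\lambda$ be a horizontal strip and let
$w\in N$ be a non-zero $\mathfrak S_d$-invariant vector.

\begin{lem}
All components $w_T\in N_T$ of $w$ are non-zero.
\end{lem}

\begin{proof}
The contents of the boxes are distinct, so the $N_T$ are the joint eigenspaces of
$X_1,\dots,X_d$. Let $s=(k\ k{+}1)$ and $D=X_{k+1}-X_k$. From $X_{k+1}=sX_ks+s$
we get $sD+Ds=2$, and $s$ commutes with $X_k+X_{k+1}$ and with the other $X_j$.
Hence $\phi=Ds-1$ satisfies $\phi X_j=X_{s(j)}\phi$ for all $j$.

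Suppose that $k$ and $k+1$ lie in different rows of $T$, and let $T'$ be obtained
by exchanging them. Taking the $T'$-component of $\phi w=(D-1)w$ gives
$\phi w_T=(D-1)w_{T'}$. By~\eqref{gap}, $D-1$ is invertible on $N_{T'}$, so
$w_T=0$ implies $w_{T'}=0$. The standard tableaux on a horizontal strip are the
shuffles of its rows, and any two are connected by such exchanges. Since
$w\ne0$, the lemma follows.
\end{proof}

\subsection{}\label{GL3}
Let $u$ be an indeterminate and put
$y_k=(u-\Omega_k)^{-1}w\in N\tensor\bc(u)$. Then $\pi y_k=y_{\pi(k)}$ for
$\pi\in\mathfrak S_d$.

\begin{lem}
For $0\le k\le d$ we have
$$
w-y_1-\dots-y_k=\prod_{j=1}^k\Bigl(1-\frac1{u-X_j}\Bigr)w.
$$
\end{lem}

\begin{proof}
Denote the left-hand side by $w_k$. Then
$(u-X_k)y_k=w-\sum_{j<k}(j\,k)y_k=w_{k-1}$, and so
$w_k=w_{k-1}-y_k=(1-(u-X_k)^{-1})w_{k-1}$.
\end{proof}

\section{Type \texorpdfstring{$A$}{A}}\label{A}

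\subsection{}\label{A1}
Let $\lie g=\lie{sl}_n$. The set $\Psi$ consists of the roots $\ep_i-\ep_j$ such
that $\xi_i$ is a largest and $\xi_j$ a smallest coordinate of $\xi$. As
$\Psi\subset R^+$, there is $q$ such that $i\le q<j$ for all these roots. We
apply~\ref{R4} with $\lie g_0$ block diagonal and $\lie g_1=E'\tensor E''$, where
$E'=\bc^q$ and $E''=(\bc^{n-q})^*$.

Represent $\lambda$ by integers $\lambda_1\ge\dots\ge\lambda_n$ with
$\lambda_q=0$. Adding roots does not change the sum of the coordinates, so we may
adjoin the scalar matrices to $\lie g_0$ and work with
$\lie{gl}(E')\oplus\lie{gl}(E'')$. Then
$L(\lambda)=L(\lambda')\tensor L(\lambda'')$ for the partitions
$\lambda'=(\lambda_1,\dots,\lambda_q)$ and
$\lambda''=(-\lambda_n,\dots,-\lambda_{q+1})$, and each root in $\Psi$ adds one
box to each of them. By Lemma~\ref{R4},
$$
M=N'\tensor N'',\qquad\sigma=(1\,2)\tensor(1\,2),
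$$
where $N'$ and $N''$ are the spaces of~\ref{GL1} for the two-box diagrams
$\nu'/\lambda'$ and $\nu''/\lambda''$. The paths span the lines
$N'_{T'}\tensor N''_{T''}$.

The space $N'$ is a line unless the two boxes lie in different rows and columns.
In that case $\dim N'=2$ and the contents differ by some $a\ge2$. Take the two
components of the symmetric vector $w$ as a basis, using Lemma~\ref{GL2}. The
vector $(\Omega_2-\Omega_1)w=(X_2-X_1-1)w$ is antisymmetric. Thus the eigenspaces
of $(1\,2)$ for the eigenvalues $1$ and $-1$ are spanned, respectively, by
\begin{equation}\label{eig}
(1,\,1)\qquad\text{and}\qquad(a-1,\,-a-1).
\end{equation}
The same applies to $N''$, with some $b\ge2$ in place of $a$. In particular,
$t\in\{1,2,4\}$.

\subsection{}\label{A2}
We have $m_\eta\le2$ unless $\eta=\ep_i+\ep_j-\ep_k-\ep_l$ with $i<j\le q<k<l$.
For such $\eta$ set
$$
H_\eta(\lambda)=(\lambda_i-\lambda_j+j-i)-(\lambda_k-\lambda_l+l-k).
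$$

\begin{prop}
If $t=2$, then $\Rel$ is a generic line. If $t=4$, then $\dim\Rel=2$, and $\Rel$
is generic if and only if $H_\eta(\lambda)\ne0$.
\end{prop}

\begin{proof}
If $t=2$, one of $N'$, $N''$ is a line on which $(1\,2)$ acts by a sign. Hence
$\Rel$ is spanned by one of the vectors~\eqref{eig} in the other factor, and
neither has a zero coordinate.

If $t=4$, then $\Rel$ is spanned by the two products of a symmetric and an
antisymmetric vector, that is, by the rows of
$$
\begin{pmatrix}
a-1&a-1&-a-1&-a-1\\
b-1&-b-1&b-1&-b-1
\end{pmatrix}.
$$
Up to sign, the six minors are $2a(b\pm1)$, $2b(a\pm1)$ and $2(a\pm b)$. As
$a,b\ge2$, the only one that can vanish is $2(a-b)=2H_\eta(\lambda)$.
\end{proof}

\subsection{}\label{A3}
The condition $t_{\lambda,\eta}>0$ cannot be removed from~\eqref{hyp}.

\begin{ex}
Let $n=6$ and $\xi=\eta=\ep_1+\ep_3-\ep_4-\ep_6$, so that
$\Psi=\{\ep_i-\ep_j:i\in\{1,3\},\,j\in\{4,6\}\}$. Two boxes added in non-adjacent
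rows never share a column, so $\Psi$ is regular by~\ref{A1}. Let $\rho$ be the
sum of the fundamental weights. By Lemma~\ref{R3} and Proposition~\ref{A2},
$k\rho\in\mathcal N_\eta$ for all $k\ge4$. Every polynomial vanishing on
$\mathcal N_\eta$ therefore vanishes at $0\in P^+$. But $\eta$ is not dominant,
so $t_{0,\eta}=0$ and $0\notin\mathcal N_\eta$.
\end{ex}

\section{Type \texorpdfstring{$C$}{C}}\label{C}

\subsection{}\label{C1}
Let $\lie g=\lie{sp}_{2n}$, so that $P^+$ is the set of partitions with at most
$n$ rows. The root $\ep_i-\ep_j$ is the midpoint of the roots $2\ep_i$ and
$-2\ep_j$, and $-2\ep_j\notin\Psi$. By~\eqref{ext}, $\Psi$ therefore contains
only roots of the form $\ep_i+\ep_j$. We apply~\ref{R4} with
$\lie g_0=\lie{gl}(E)$ and $\lie g_1=S^2E$, where $E=\bc^n$.

Let $N$ be the space of~\ref{GL1} for the four-box diagram $\nu/\lambda$. By
Lemma~\ref{R4},
$$
M=\{v\in N:(1\,2)v=(3\,4)v=v\},\qquad\sigma=(1\,3)(2\,4).
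$$
By Pieri's rule, the paths correspond to the partitions $\mu$ such that
$\mu/\lambda$ and $\nu/\mu$ are horizontal strips with two boxes each. The path
through $\mu$ spans the intersection of $M$ with the sum of those $N_T$ for which
the entries $1,2$ of $T$ fill $\mu/\lambda$.

\subsection{}\label{C2}
We first dispose of the degenerate case.

\begin{prop}
Suppose that $\nu/\lambda$ is not a horizontal strip. Then $t\le2$, and if $t=2$,
then $\Rel$ is a generic line.
\end{prop}

\begin{proof}
Choose two vertically adjacent boxes of $\nu/\lambda$. For every path, the upper
one lies in $\mu/\lambda$ and the lower one in $\nu/\mu$. The path is determined
by which of the other two boxes lies in $\mu/\lambda$, so $t\le2$.

Put $Y=X_1+X_2$, $Z=X_3+X_4$ and $Q=(1\,3)+(1\,4)+(2\,3)+(2\,4)$. By the
definition of the $X_k$ we have $Z=\sigma Y\sigma+Q$. The six terms of
$1+Q+\sigma$ represent the left cosets of $\mathfrak S_2\times\mathfrak S_2$ in
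$\mathfrak S_4$. Hence $1+Q+\sigma$ maps $M$ into $N^{\mathfrak S_4}$, which is
zero by Pieri's rule. Suppose that a path $p$ is an eigenvector of $\sigma$.
Since $p$ is also an eigenvector of $Y$, we have $\sigma Y\sigma p=Yp$, and so
\begin{equation}\label{sign}
(Z-Y+1)p=(Q+1)p=-\sigma p=\pm p.
\end{equation}

Now let $t=2$, with paths through $\mu$ and $\mu'$, and let $p$ be the path
through $\mu$. Let $c$, $c-1$ be the contents of the two chosen boxes, and let
$a$, $b$ be the contents of the remaining boxes of $\mu/\lambda$ and $\nu/\mu$,
respectively. Either of the last two boxes can be added to the partition
$\mu\cap\mu'$, so $|a-b|\ge2$ by~\eqref{gap}. But $Z-Y+1$ acts on $p$ by
$(c-1+b)-(c+a)+1=b-a$, so \eqref{sign} fails. Thus neither path is an eigenvector
of $\sigma$. It follows that $\sigma\ne\pm1$ and that $\Rel$ is a line containing
neither path.
\end{proof}

\subsection{}\label{C3}
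Assume from now on that $\nu/\lambda$ is a horizontal strip. Write $\gamma_i$ for
the coefficient of $\ep_i$ in a weight $\gamma$, and set
$$
J=\{i:\eta_i>0\},\qquad r=|J|,\qquad a_i=\lambda_i-i+1,\qquad b_i=a_i+\eta_i.
$$
The boxes in row $i\in J$ have contents $a_i,\dots,b_i-1$. By~\eqref{gap}, the
intervals $[a_i,b_i]$, $i\in J$, are pairwise disjoint.

Let $\mathcal B$ be the set of roots $\beta=\ep_i+\ep_j$ with $\beta_k\le\eta_k$
for all $k$. For each of them $\mu=\lambda+\beta$ is a partition, and
$\mu/\lambda$, $\nu/\mu$ are horizontal strips. Hence $t=|\mathcal B|=m_\eta$.
This number equals $1,2,3,4,6$ when the non-zero coordinates of $\eta$ are, up to
order, $(4)$, $(3,1)$, $(2,2)$, $(2,1,1)$, $(1,1,1,1)$, respectively. In every
case $\lfloor t/2\rfloor=r-1$. For $\gamma\in\mathcal B\cup\{\eta\}$ and
$\beta\in\mathcal B$ define
$$
f_\gamma(u)=\prod_{i\in J}\frac{u-a_i-\gamma_i}{u-a_i},\qquad
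F_\beta=1-2f_\beta+f_\eta.
$$
The symmetric vector $w$ of~\ref{GL2} lies in $M$. Write
$w=\sum_{\beta\in\mathcal B}p_\beta$, where $p_\beta$ is a multiple of the path
through $\lambda+\beta$. By Lemma~\ref{GL2}, all the $p_\beta$ are non-zero.

\begin{prop}
We have $\dim\Rel=\lfloor t/2\rfloor=r-1$ and
\begin{equation}\label{rel}
\sum_{\beta\in\mathcal B}F_\beta(u)\,p_\beta\in\Rel\tensor\bc(u).
\end{equation}
\end{prop}

\begin{proof}
The first assertion follows from Lemma~\ref{R3}. The product in Lemma~\ref{GL3}
telescopes along each row, which gives
$$
w-y_1-y_2=\sum_\beta f_\beta\,p_\beta,\qquad w-y_1-y_2-y_3-y_4=f_\eta\,w.
$$
Hence the sum in~\eqref{rel} equals $y_1+y_2-y_3-y_4$. This vector is fixed by
$(1\,2)$ and $(3\,4)$, and $\sigma$ changes its sign.
\end{proof}

\subsection{}\label{C4}
Let $c_1>c_2>c_3>c_4$ be the contents of the boxes of $\nu/\lambda$. If
$\eta=\ep_{i_1}+\dots+\ep_{i_4}$ with $i_1\le\dots\le i_4$, then
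$c_k-\lambda_{i_k}$ depends only on $\eta$. Therefore, for $r\ge3$,
$$
H_\eta(\lambda)=c_1-c_2-c_3+c_4
$$
is a polynomial of degree one in $\lambda$. Note that $t\in\{2,3\}$ means $r=2$,
while $t\ge4$ means $r\ge3$. Thus the following statement finishes the proof of
the theorem.

\begin{prop}
Let $r\ge2$. The values of~\eqref{rel} at complex numbers $u$ span $\Rel$. If
$r=2$, then $\Rel$ is generic. If $r\ge3$, then $\Rel$ is generic if and only if
$H_\eta(\lambda)\ne0$.
\end{prop}

\begin{proof}
We write $ij$ for $\ep_i+\ep_j$, and different letters stand for different
elements of $J$, in any order. Call a subset $B\subset\mathcal B$ with $r-1$
elements {\em dependent} if the functions $F_\beta$, $\beta\in B$, are linearly
dependent. We will find all dependent sets, using two observations.

First, $f_\gamma=1-(\sum_i\gamma_i)u^{-1}+O(u^{-2})$ at infinity, so
$F_\beta=O(u^{-2})$. Thus a linear combination of the $F_\beta$, written over the
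denominator $\prod_{i\in J}(u-a_i)$, has a numerator of degree at most $r-2$.

Second, any three or fewer of the $f_\beta$ that can form a set $B$ are linearly
independent. For $|B|\le2$ this holds because they are distinct and equal to $1$
at infinity. Let $|B|=3$, so that $r=4$. If some index $i$ occurs in exactly one
$\beta\in B$, then only this $f_\beta$ has a pole at $a_i$. Otherwise
$B=\{ij,ik,jk\}$, and only $f_{jk}$ is non-zero at $b_i$. Either way we are
reduced to two functions. It follows that the coefficients of a non-trivial
linear relation among the $F_\beta$, $\beta\in B$, have a non-zero sum. So, if
$B$ is dependent, then
\begin{equation}\label{dep}
1+f_\eta=\sum_{\beta\in B}x_\beta f_\beta\qquad\text{for some }x_\beta\in\bc.
\end{equation}

Suppose that, for some $i\in J$, all $\beta\in B$ have $\beta_i=0$. Then only the
left-hand side of~\eqref{dep} has a pole at $a_i$. If instead all $\beta\in B$
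have $\beta_i=\eta_i$, then \eqref{dep} reads $1=0$ at $u=b_i$. In both cases $B$
is not dependent. Such sets exist for every $\eta$ with $r\ge2$. For $r=4$,
regarding $B$ as a graph with three edges on $J$, they are the triangles and the
stars. The sets not covered by this argument are the following.

\smallskip
$1^\circ$. $\eta=2\ep_i+2\ep_j$ and $B=\{ij\}$. Here
$F_{ij}=2/((u-a_i)(u-a_j))\ne0$, so $B$ is not dependent.

\smallskip
$2^\circ$. $\eta=2\ep_i+\ep_j+\ep_k$ and $B=\{ii,jk\}$. Here
$f_\eta=f_{ii}f_{jk}$, and the residues of~\eqref{dep} at $a_j$ and $a_k$ give
$f_{ii}(a_j)=x_{jk}=f_{ii}(a_k)$. Since $f_{ii}=1-2/(u-a_i)$ is injective, $B$ is
not dependent.

\smallskip
$3^\circ$. $\eta=2\ep_i+\ep_j+\ep_k$ and $B=\{ij,ik\}$. At $u=a_i+1$ we have
$f_{ij}=f_{ik}=0$ and
$$
F_{ij}=F_{ik}=1+f_\eta=\frac{2a_i+1-a_j-a_k}{(a_i+1-a_j)(a_i+1-a_k)}.
$$
If this number is not zero, \eqref{dep} fails. If it is zero, the numerators of
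$F_{ij}$ and $F_{ik}$ have a common root and degree at most one, so they are
proportional. Thus $B$ is dependent if and only if $a_i+(a_i+1)=a_j+a_k$.

\smallskip
$4^\circ$. $\eta=\ep_i+\ep_j+\ep_k+\ep_l$ and $B=\{ij,ik,kl\}$. Here
$f_\eta=f_{ij}f_{kl}$. Put $x=f_{kl}(a_j)$. The residue of~\eqref{dep} at $a_j$
gives $x_{ij}=x$, and its value at $b_k=a_k+1$ then gives $xf_{ij}(b_k)=1$. Now
$$
xf_{ij}(b_k)=\frac{a_j-a_k-1}{a_j-a_k}\cdot\frac{a_j-a_l-1}{a_j-a_l}\cdot
\frac{a_k-a_i}{a_k+1-a_i}\cdot\frac{a_k-a_j}{a_k+1-a_j}
=\frac{1-(a_j-a_l)^{-1}}{1-(a_i-a_k)^{-1}},
$$
which equals $1$ exactly when $a_i+a_l=a_j+a_k$. Conversely, assume this
equality. Then both $xF_{ij}+(2-x)F_{kl}$ and $F_{ik}-F_{kl}$ are regular at
$a_j$ and vanish at $b_k$. Their numerators have degree at most two, so both are
scalar multiples of $(u-a_j)(u-b_k)$. Thus $B$ is dependent if and only if
$a_i+a_l=a_j+a_k$.

\smallskip
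Since some $B$ is not dependent, the values of~\eqref{rel} span a space of
dimension at least $r-1$, which must be $\Rel$. The minor of $\Rel$ with columns
$B$ therefore vanishes if and only if $B$ is dependent. For $r=2$ this never
happens.

The conditions in $3^\circ$ and $4^\circ$ say that the four contents split into
two pairs with equal sums. Every such splitting arises in this way. This is clear
for $r=4$. For $r=3$, a splitting which separates $a_i$ from $a_i+1$ would force
$|a_j-a_k|=1$, contrary to~\eqref{gap}. Finally, four numbers $c_1>c_2>c_3>c_4$
admit such a splitting if and only if $c_1+c_4=c_2+c_3$, that is,
$H_\eta(\lambda)=0$.
\end{proof}

\section*{List of notations}

\noindent
\begin{tabular}{ll@{\qquad}ll@{\qquad}ll}
$\Psi$, $\xi$, $\Sg$, $\Tg$&\ref{MR1}&
$\Delta_\Psi$, $\Rel_\Psi$, $\mathcal N_\eta$&\ref{MR2}&
$m_\eta$, $t_{\lambda,\eta}$&\ref{MR2}\\
$M(\lambda,\nu;U)$&\ref{R1}&
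$M$, $t$, $\Rel$, $\sigma$&\ref{R3}&
$\lie g_0$, $\lie g_1$, $L(\lambda)$, $M_0$&\ref{R4}\\
$N$, $N_T$, $\Omega_k$, $X_k$&\ref{GL1}&
$w$&\ref{GL2}&
$y_k$&\ref{GL3}\\
$J$, $r$, $a_i$, $b_i$, $\mathcal B$&\ref{C3}&
$f_\gamma$, $F_\beta$, $p_\beta$&\ref{C3}&
$H_\eta$&\ref{A2}, \ref{C4}
\end{tabular}

\end{document}
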